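# Anodyne extensions without retracts: Kan's Ex functor with one horn in each dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss proved that $X\to\operatorname{Ex}X$ is built from horn inclusions without using retracts. We show that the horns $\Lambda^n_0$ suffice, and that no dimension $n\ge2$ can be omitted. We then show that every trivial cofibration between Kan complexes is built from these horns, and prove an analogue for quasi-categories. Finally, we show that $\operatorname{Ex}^\infty X$ is isomorphic under $X$ to a fibrant replacement produced by the small object argument. This gives an exact criterion for a set of horns to build $X\to\operatorname{Ex}^\infty X$ for all $X$.

## 1. Introduction

Let $H$ be a set of horn inclusions $\Lambda^n_k\to\Delta^n$. We call $n$ the dimension of the horn. A map is **$H$-cellular** if it is a transfinite composite of pushouts of members of $H$. Retracts are not allowed. When $H$ consists of all horns, these maps are the **strong anodyne extensions**. Put
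$$H_{\rm first}=\{\Lambda^n_0\}_{n\ge1},\qquad H_{\rm last}=\{\Lambda^n_n\}_{n\ge 1},\qquad H_{\rm in}=\{\Lambda^n_k\}_{0<k<n}.$$
For a set $S$, let $ES$ be the simplicial set whose $n$-simplices are the words of length $n+1$ in $S$. It is the nerve of a groupoid. Put $J=E\{0,1\}$.

### Previous results

Kan [K] proved that $\operatorname{Ex}^\infty X$ is a Kan complex and that $X\to\operatorname{Ex}^\infty X$ is a weak equivalence. Moss [M] proved that $X\to\operatorname{Ex}X$, and hence $X\to\operatorname{Ex}^\infty X$, is strong anodyne. His presentation uses the $n-1$ horns $\Lambda^n_2,\dots,\Lambda^n_n$ in dimension $n$. He also showed that $\operatorname{Ex}^\infty$ preserves strong anodyne extensions, and that some anodyne extensions are not strong.

Henry [H] made Moss's theorem constructive for cofibrant $X$. Douteau [D] and Douteau–Waas [DW] adapted it to stratified simplicial sets. Carranza–Kapulkin–Lindsey [CKL] showed that $X\to\operatorname{Ex}X$ is the localization at all edges when $X$ is a quasi-category whose edges admit a calculus of left fractions. To my knowledge, Moss's are still the best cellularity results for these maps of ordinary simplicial sets.

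### New results

**Theorem A.** Let $X$ be any simplicial set.

1. The map $X\to\operatorname{Ex}X$ is $H_{\rm first}$-cellular. It is also $H_{\rm last}$-cellular.
2. Let $X'$ be obtained from $X$ by attaching $J$ along each nondegenerate edge. Then $X\to\operatorname{Ex}X$ extends to an $H_{\rm in}$-cellular map $X'\to\operatorname{Ex}X$.

In particular, $\operatorname{Ex}X$ is always categorically equivalent to the localization of $X$ at all its edges.

**Theorem B.** Let $A\subseteq B$ be simplicial sets.

1. If $A$ and $B$ are Kan complexes and the inclusion is a weak equivalence, then it is $H_{\rm first}$-cellular.
2. If $A$ and $B$ are quasi-categories with the same vertices and the inclusion is a categorical equivalence, then it is $H_{\rm in}$-cellular.

With retracts allowed, (1) is classical and (2) is also known (see [C, Lemma A.5]).

Call a map *constant* if it factors through a vertex. Let $R_HX$ be the result of the following small object argument: at each of $\omega$ stages, attach a filler to every nonconstant horn whose shape is in $H$. Constant horns already have fillers, so $R_HX$ has fillers for all horns in $H$.

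**Theorem C.** Let $H$ be a set of horns of dimension at least $2$.

1. If $H$ contains a horn of each dimension $n\geq2$ and $R_HX$ is a Kan complex, then $\operatorname{Ex}^\infty X\cong R_HX$ under $X$.
2. The map $X\to\operatorname{Ex}^\infty X$ is $H$-cellular for every $X$ if and only if every simplicial set with fillers for $H$ is a Kan complex.
3. The map $X\to\operatorname{Ex}^\infty X$ is $H_{\rm in}$-cellular if and only if the fundamental category $\tau_1X$ is a groupoid. The map $\operatorname{Ex}X\to\operatorname{Ex}^\infty X$ is always $H_{\rm in}$-cellular.

**Corollary D.** A monomorphism $f\colon X\to Y$ is a weak equivalence if and only if $\operatorname{Ex}^\infty f$ is $H_{\rm first}$-cellular. In that case $X\to\operatorname{Ex}^\infty Y$ and $X\to\operatorname{Sing}|Y|$ are also $H_{\rm first}$-cellular. In particular, the unit $X\to\operatorname{Sing}|X|$ is strong anodyne.

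Section 7 shows that these results are sharp in three respects. Theorem A(1) uses as few horn shapes as possible in each dimension. Both fibrancy hypotheses in Theorem B(1) are needed. No finite power of $\operatorname{Ex}$ can replace $\operatorname{Ex}^\infty$ in Corollary D.

We work classically. The proof of Theorem A is purely combinatorial and does not use Moss's theorem. The other proofs use the Kan–Quillen and Joyal model structures, both of which are cartesian.

## 2. Pairings

The following is a form of Moss's criterion [M, §2].

**Lemma 1.** Let $A\subseteq B$, and divide the nondegenerate simplices outside $A$ into types I and II. Suppose we are given:

- a bijection $P$ from type II to type I, and indices $k(\sigma)$ with $d_{k(\sigma)}P\sigma=\sigma$;
- a weight $\phi$ on type II simplices, with values in a well-ordered set, such that $\phi(d_iP\sigma)<\phi(\sigma)$ whenever $i\ne k(\sigma)$ and $d_iP\sigma$ has type II.

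Then $A\to B$ is cellular for the horns $\Lambda^{\dim\sigma+1}_{k(\sigma)}$.

*Proof.* Adjoin the pairs $(\sigma,P\sigma)$ in lexicographic order of $(\dim\sigma,\phi(\sigma))$. When an $n$-simplex $\sigma$ is reached, all simplices of dimension less than $n$ are present. So are all $n$-simplices that are degenerate, of type I, or of type II with smaller weight. Hence every face $d_iP\sigma$ with $i\neq k(\sigma)$ is present. The simplices $\sigma$ and $P\sigma$ are new and nondegenerate, so adjoining them is a pushout of the stated horn. ∎

The next lemma is due to van den Berg, Faber and Sattler [BF, Appendix C].

**Lemma 2.** A horn has at most one degenerate filler.

*Proof.* Suppose $\rho=s_i\alpha$ and $\rho'=s_j\beta$ fill the same horn $\Lambda^n_k$, with $i\le j$. If $i=j$, one of the faces $i,i+1$ belongs to the horn, so $\alpha=\beta$.

Let $i<j$. If $k\ne i$, then $\alpha=d_i\rho'=s_{j-1}d_i\beta$, so $\rho=s_js_id_i\beta$. If $k=i$, then $\beta=d_{j+1}\rho=s_id_j\alpha$, so $\rho'=s_is_{j-1}d_j\alpha$. Both cases reduce to the case of equal indices. ∎

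## 3. A normal form for the simplices of Ex X

A *semilattice* means a finite nonempty poset with binary joins. Homomorphisms preserve binary joins. The poset $F_n$ of nonempty subsets of $[n]$ is the free semilattice on $[n]$. We have $\operatorname{sd}\Delta^n=NF_n$ and $(\operatorname{Ex}X)_n=\operatorname{Hom}(NF_n,X)$. The inclusion $X\subseteq\operatorname{Ex}X$ is induced by $\max\colon F_n\to[n]$.

A word $w=a_0\cdots a_n$ in a semilattice $L$ defines a homomorphism $\bar w\colon F_n\to L$ by $S\mapsto\bigvee_{i\in S}a_i$. So each map $\xi\colon NL\to X$ induces a simplicial map
$$EL\to\operatorname{Ex}X,\qquad w\mapsto[\xi,w]:=\xi\circ N\bar w .$$
Call $\xi$ *reduced* if it does not factor through $Nq$ for any surjective, non-injective homomorphism $q\colon L\to L'$.

The following is an Eilenberg–Zilber lemma. Related factorization properties of presheaves on semilattices were studied by Cavallo and Sattler [CS].

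**Lemma 3.** Every simplex of $\operatorname{Ex}X$ has the form $[\xi,w]$, where $\xi\colon NL\to X$ is reduced and the letters of $w$ generate $L$. The triple $(L,\xi,w)$ is unique up to unique isomorphism.

*Proof.* A surjective homomorphism $q$ has the monotone section $a\mapsto\max q^{-1}(a)$, so $Nq$ is surjective. Therefore the expressions $\sigma=[\xi,w]$ with $w$ generating correspond, up to unique isomorphism, to the congruences $\theta$ on $F_n$ such that $\sigma$ factors through $N(F_n/\theta)$. The map $\xi$ is reduced exactly when $\theta$ is maximal among these congruences. It suffices to show that there is a largest one.

Extend $\sigma$ from chains to arbitrary tuples by
$$\tilde\sigma(p_0,\dots,p_r)=\sigma(p_0,\ p_0\vee p_1,\ \dots,\ p_0\vee\dots\vee p_r).$$
Then $\sigma$ factors through $N(F_n/\theta)$ if and only if $\tilde\sigma$ is $\theta$-invariant in each argument separately. The transitive closure of the union of all such congruences is again a congruence with this property. ∎

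We call this expression the *normal form*, and $|L|$ the *rank*. Uniqueness has three consequences.

**(N1)** A normal form $[\xi,w]$ is degenerate if and only if $w$ has two equal adjacent letters. Indeed, repeating a letter of a normal form gives a normal form of the corresponding degeneracy.

**(N2)** We have $d_i[\xi,w]=[\xi,d_iw]$. If $d_iw$ generates $L$, this is a normal form. Otherwise the face has smaller rank.

**(N3)** If $L=[m]$ is a chain, then $\xi\in X_m$ is reduced if and only if it is nondegenerate. By the usual Eilenberg–Zilber lemma, the simplices of $X$ are exactly the normal forms in which $L$ is a chain and $w$ is monotone.

Call $a\in L$ *reducible* if it is the join of a nonempty set of strictly smaller elements. A word generates $L$ if and only if it contains every irreducible element.

Suppose $L$ is not a chain. Then it has at least two irreducible elements and at least one reducible element. Let $t_L$ be the join of all the reducible elements. It is itself reducible, so inserting or deleting the letter $t_L$ does not affect whether a word generates $L$.

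All constructions in the next section are invariant under isomorphisms of normal forms, so they are well defined on simplices. Weights are ordered lexicographically.

## 4. Proof of Theorem A

### Part (1)

To a normal form $[\xi,w]\notin X$ assign a *pivot* $t\in L$ and a weight as follows.

- If $L$ is not a chain, let $t=t_L$ and $\phi=(|L|,0)$.
- If $L=[m]$, then $w$ is not monotone. Let $t$ be the largest letter that occurs somewhere to the right of a larger letter, and let $\phi=(|L|,t)$.

Prefixing $t$, or deleting an initial $t$, gives a normal form outside $X$ with the same pivot. In the first case this holds because $t_L$ is reducible. In the second case, the occurrence of $t$ to the right of a larger letter is untouched, and an initial $t$ forms inversions only with letters smaller than $t$.

Give a nondegenerate simplex type I if its word begins with its pivot, and type II otherwise. By (N1),
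$$P[\xi,w]=[\xi,tw]$$
is a bijection from type II to type I, and $d_0P\sigma=\sigma$.

Every other codimension-one face of $P\sigma$ is represented by a subword of $tw$ beginning with $t$. Suppose such a face has type II. If the subword does not generate $L$, the rank has dropped. If it does generate, its pivot cannot be $t$. So $L$ is a chain, and the pivot has dropped, since passing to a subword cannot increase it. In both cases the weight drops. Lemma 1 shows that $X\to\operatorname{Ex}X$ is $H_{\rm first}$-cellular.

For $H_{\rm last}$, append the pivot instead. When $L=[m]$, take as pivot the smallest letter that occurs to the left of a smaller letter, and use the weight $(|L|,m-t)$. The argument is the mirror image of the one above.

### Part (2)

A semilattice with at most two elements is a chain. By Lemma 3 and (N3), the union of $X$ and the simplices of rank at most $2$ is exactly the pushout $X'$.

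To each normal form $[\xi,w]\notin X'$ we assign a pivot $t$, a *marked* position in $w$, and a weight, according to the table below. We use the following notation.

- If $L$ is not a chain, $a$ is the first letter of $w$ different from $t_L$.
- If $L=[m]$, then $m\ge2$ and every letter occurs in $w$. Call $1,\dots,m-1$ the *middle* letters. Let $\nu\geq1$ be the number of occurrences of middle letters, and let $u$ be the part of $w$ before the first middle letter. Call $w$ *crossed* if some $m$ occurs to the left of some $0$.
- If $L=[m]$ and $w$ is not crossed, $t_w$ is the largest middle letter $t$ such that the subword of letters in $\{0\}\cup\{t,\dots,m\}$ is not monotone. It exists because $w$ is not monotone.

| Case | Condition | Pivot $t$ | Marked position | Weight |
|---|---|---|---|---|
| 1 | $L$ not a chain | $t_L$ | first letter not in $\{a,t\}$ | $(\lvert L\rvert,0,0,\#\{i:w_i\ne t\})$ |
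| 2 | not crossed | $t_w$ | first letter $>t$ | $(\lvert L\rvert,0,t,\#\{i:w_i>t\})$ |
| 3 | crossed, $u$ contains no $m$ | $0$ | first $m$ | $(\lvert L\rvert,\nu,3,\#\{i:w_i=m\})$ |
| 4 | crossed, $u$ is monotone and contains $m$ | $m$ | first $0$ after $u$ | $(\lvert L\rvert,\nu,4,\#\{i:w_i=0\})$ |
| 5 | $u$ not monotone | $m$ | first middle letter | $(\lvert L\rvert,\nu,5,0)$ |

In every case the marked letter differs from $t$, and some letter different from $t$ precedes it.

*Claim.* Inserting $t$ immediately before the mark, or deleting a $t$ that stands there, gives a normal form outside $X'$ with the same case, pivot and mark.

1. In case 1 this holds because $t$ is reducible.
2. In case 2, the subword of letters in $\{0\}\cup\{t+1,\dots,m\}$ is monotone. So a $t$ immediately before the mark lies in no inversion of the subword on $\{0\}\cup\{t,\dots,m\}$. Some other occurrence of $t$ does, and it is untouched.
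3. In case 3, the position lies after the first middle letter and before every $m$. So $u$ is untouched, as is a $0$ that follows an $m$.
4. In case 4, the position lies after the first middle letter. So $u$, which contains $m$, is untouched.
5. In case 5, adding or removing a final $m$ of $u$ leaves an inversion in $u$.

Give a nondegenerate simplex type I if $t$ stands immediately before the mark, and type II otherwise. Let $P$ insert $t$ there. This insertion preserves nondegeneracy. So does deletion, because by the choice of the mark, the letter that becomes adjacent to it differs from the marked letter. Thus $P$ is a bijection from type II to type I. The inserted letter is neither first nor last, so all the horns are inner.

It remains to check the weights. Delete from $Pw$ a letter other than the inserted one, and suppose the resulting face has type II. By (N2) we may assume that the resulting word $w'$ generates $L$. If $w'$ had the same case, pivot and mark as $Pw$, it would not have type II. We use this in each case.

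- **Case 1.** The deleted letter cannot be $t$, so the last coordinate drops.
- **Case 2.** The word $w'$ is in case 2. Either its pivot is smaller, or the pivot is the same and the marked letter was deleted. In both cases the weight drops.
- **Cases 3–5.** If $w'$ is not crossed, or a middle letter was deleted, the second coordinate drops. Otherwise $\nu$ is unchanged and the prefix $u$ of $Pw$ is replaced by a subword, so the case number does not increase. If the case number is unchanged, the marked letter was deleted. In case 5 that letter is a middle letter, which we have excluded. In cases 3 and 4 the last coordinate drops.

Lemma 1 completes the proof. ∎

## 5. Proof of Theorem B

We treat both parts together. The operator $Q$ below is modelled on the one in [M, §5]. The device of preferring degenerate fillers comes from [BF, BG].

Call a simplex of $B$ **critical** if it is not in $A$ but all its proper faces are. A degenerate simplex is never critical. A simplex lies in $A$ if and only if none of its faces, including itself, is critical. Call a filler $\rho$ of a horn $\Lambda^n_k\to B$ **clean** if neither $\rho$ nor $d_k\rho$ is critical.

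In part (1), call every horn *allowed*. In part (2), call $\Lambda^n_k\to B$ allowed if $k<n$ and either $n=1$ or its edge $(k,k+1)$ is degenerate. Allowed horns have fillers in $B$, and have fillers in $A$ if they land in $A$. For part (2) this uses Joyal's theorem that, in a quasi-category, a horn $\Lambda^n_0$ with invertible first edge has a filler [J, Theorem 1.3].

**Lemma 4.** Every allowed horn has a clean filler.

*Proof.* In the relevant model structure, $A\to B$ is a trivial cofibration between fibrant objects. Hence there is a homotopy $h\colon B\times J\to B$, constant on $A$, from the identity to a map into $A$.

If the horn lands in $A$, fill it in $A$. Otherwise no filler is critical. Choose a filler $\rho$, and suppose $d_k\rho$ is critical. Its boundary lies in $A$, so $h$ moves $d_k\rho$ into $A$ relative to its boundary. Together with the constant homotopy on the horn, this defines a map
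$$(\Delta^n\times\{0\})\cup(\partial\Delta^n\times J)\to B$$
that restricts to $\rho$ on $\Delta^n\times\{0\}$. It extends to $\Delta^n\times J$, since the inclusion is a trivial cofibration. The restriction of the extension to $\Delta^n\times\{1\}$ is a clean filler. ∎

### The operator Q

We index the vertices of simplices by finite nonempty linear orders, identifying isomorphic orders. Let $\sigma$ be an $I$-simplex and let $v\in I$. Put $I^+=I\sqcup\{*\}$. In part (1), the new element $*$ is placed first. In part (2), it is placed immediately after $v$.

By induction on $|I|$ we construct $I^+$-simplices $Q(\sigma,v)$ such that:

**(Q1)** $Q(\sigma,v)|_I=\sigma$.

**(Q2)** $Q(\sigma,v)|_{U\cup\{*\}}=Q(\sigma|_U,v)$ whenever $v\in U\subseteq I$.

**(Q3)** No face of $Q(\sigma,v)$ containing $*$ is critical.

By induction, $\sigma$ and the simplices $Q(\sigma|_{I\setminus u},v)$ for $u\ne v$ are compatible. They form a horn whose missing face is the one opposite $v$. If this horn has a clean degenerate filler, let $Q(\sigma,v)$ be that filler, which is unique by Lemma 2. Otherwise choose any clean filler.

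In part (2) no vertex is critical, so $Q$ of a vertex is a degenerate edge. Hence all these horns are allowed, and Lemma 4 applies. Properties (Q1) and (Q2) hold by construction. Property (Q3) follows from the induction hypothesis and cleanness.

We need two identities.

**(Q4)** Let $f\colon I'\to I$ be the surjection identifying two adjacent elements $a<b$. Let $v'\in I'\setminus\{a\}$ and $v=f(v')$. Then
$$Q(\sigma f,v')=Q(\sigma,v)f^+,$$
where $f^+$ extends $f$ by $*\mapsto *$.

*Proof.* Since $v'\ne a$, the map $f^+$ is monotone, and the right side is degenerate. Its restriction to $I'$ is $\sigma f$. For $u\in I'\setminus\{v'\}$, its face opposite $u$ is $Q(\sigma f|_{I'\setminus u},v')$. This is immediate if $u\in\{a,b\}$, and otherwise follows from (Q2) and induction on $|I'|$. So the right side fills the horn defining the left side.

Each of its faces containing $*$ is either degenerate or a face of $Q(\sigma,v)$ containing $*$. By (Q3) it is a clean degenerate filler, so it is the chosen one. ∎

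**(Q5)** $Q(Q(\sigma,v),v)$ is the degeneracy of $Q(\sigma,v)$ that doubles the vertex $*$.

*Proof.* The two added vertices are adjacent. Let $D$ be the stated degeneracy. Its faces opposite the two added vertices both equal $Q(\sigma,v)$, as the defining horn requires. Its faces opposite $u\in I\setminus\{v\}$ are the required ones, by (Q2) and induction on $|I|$. Both $D$ and its face opposite $v$ are degenerate. So $D$ is a clean degenerate filler. ∎

### The pairing

For an $I$-simplex $\sigma\notin A$, possibly degenerate, put
$$c(\sigma)=\{U\subseteq I:\sigma|_U\text{ is critical}\},\qquad v(\sigma)=\max_{U\in c(\sigma)}\min U,\qquad P\sigma=Q(\sigma,v(\sigma)).$$
By (Q1) and (Q3), $c(P\sigma)=c(\sigma)$, and so $v(P\sigma)=v(\sigma)$. The operator $P$ has four properties.

**(a) $P$ is injective.** The position of $*$ can be read off from $P\sigma$: it is first in part (1), and it follows $v(P\sigma)$ in part (2). Deleting it recovers $\sigma$.

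**(b) $PP\sigma$ is degenerate.** This is (Q5).

**(c) If $\sigma$ is degenerate, so is $P\sigma$.** Suppose $\sigma$ factors through the identification of adjacent elements $a<b$. If $U\in c(\sigma)$ has minimum $a$, then $b\notin U$, because critical simplices are nondegenerate. Replacing $a$ by $b$ gives a member of $c(\sigma)$ with larger minimum. Hence $v(\sigma)\ne a$, and (Q4) applies.

**(d) For $u\in I$, the face of $P\sigma$ opposite $u$ either has fewer critical faces than $\sigma$ or lies in the image of $P$.** If $u$ belongs to a member of $c(\sigma)$, the first alternative holds. Otherwise $u\ne v(\sigma)$ and $c(\sigma|_{I\setminus u})=c(\sigma)$, so by (Q2) the face is $P(\sigma|_{I\setminus u})$.

Give a nondegenerate simplex outside $A$ type I if it is in the image of $P$, and type II otherwise. By (b) and (c), every type I simplex is the image of a type II simplex.

Let $\sigma$ have type II. By (d), it occurs exactly once as a codimension-one face of $P\sigma$. A nondegenerate codimension-one face of a degenerate simplex occurs twice. So $P\sigma$ is nondegenerate, and hence has type I.

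Thus $P$ is a bijection from type II to type I. By (d), Lemma 1 applies with $\phi(\sigma)=|c(\sigma)|$.

In part (1), $*$ is first, so the horns lie in $H_{\rm first}$. In part (2), every critical face has at least two vertices, so $v(\sigma)$ is not last in $I$. Hence $*$ is neither first nor last, and the horns are inner. ∎

## 6. Proofs of Theorem C and Corollary D

Let $X\subseteq K$, with $K$ a Kan complex. For $n\ge1$, write $\sigma\sim\sigma'$ if two $n$-simplices have the same boundary and are homotopic relative to it. The **size** of an equivalence class is the number of its nondegenerate members outside $X$. By Lemma 2, a class has at most one degenerate member.

The next lemma is analogous to the uniqueness of minimal Kan complexes.

**Lemma 5.** Let $X\to K$ and $X\to K'$ be anodyne maps to Kan complexes, with $K_0=X_0$. Suppose there are cardinals $\kappa_n$, for $n\ge1$, such that every class of $n$-simplices has size $\kappa_n$ in $K$ and size at least $\kappa_n$ in $K'$. Then $K$ embeds in $K'$ under $X$. If also $K'_0=X_0$ and the sizes in $K'$ equal $\kappa_n$, then $K\cong K'$ under $X$.

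*Proof.* Put $K^{(n)}=X\cup\operatorname{sk}_nK$. We construct maps $f_n\colon K\to K'$ under $X$ such that $f_n$ is injective on $K^{(n)}$ and agrees with $f_{n-1}$ on $K^{(n-1)}$. Let $f_0$ be any map under $X$.

The map $f_{n-1}$ is a weak equivalence of Kan complexes. The classes with a given boundary $b$ are the components of the fibre of $K^{\Delta^n}\to K^{\partial\Delta^n}$ over $b$. So $f_{n-1}$ gives a bijection from classes with boundary $b$ to classes with boundary $f_{n-1}b$. As it is injective on boundaries, it is injective on all classes of $n$-simplices.

For each class $c$, choose an injection from its nondegenerate members outside $X$ to those of the class $f_{n-1}(c)$. These choices extend $f_{n-1}|_{K^{(n-1)}}$ to a map $K^{(n)}\to K'$. This map is injective, because it sends nondegenerate simplices injectively to nondegenerate simplices. It is homotopic to $f_{n-1}|_{K^{(n)}}$, so by homotopy extension it extends to a map $f_n$ on $K$. The restrictions $f_n|_{K^{(n)}}$ together give the embedding.

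Under the additional hypotheses, choose bijections. By induction, $f_{n-1}$ is then bijective on boundaries and hence on classes. So $f_n$ maps $K^{(n)}$ onto $X\cup\operatorname{sk}_nK'$. ∎

The constructions $\operatorname{Ex}^\infty$, $R_H$ and $\operatorname{Sing}|-|$ commute with disjoint unions, so we may assume that $X$ is connected. For $n\geq1$ put
$$\kappa_n=\begin{cases}0&\text{if }|X_n|=1,\\ \max(\aleph_0,|X_n|)&\text{otherwise.}\end{cases}$$

**Lemma 6.** In $K=\operatorname{Ex}^\infty X$, every class of $n$-simplices has size $\kappa_n$.

*Proof.* An $n$-simplex of $\operatorname{Ex}Z$ is determined by finitely many $n$-simplices of $Z$. This gives the upper bound, including the case $\kappa_n=0$.

Assume $|X_n|>1$, and fix $\sigma\in K_n$. The vertices of $\operatorname{sd}^2\Delta^n$ are the chains $S_0\subset\dots\subset S_r$ in $F_n$. The inclusion $Z\subseteq\operatorname{Ex}^2Z$ is induced by the map $\ell\colon\operatorname{sd}^2\Delta^n\to\Delta^n$ that sends such a chain to $\max S_r$.

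Choose a nondegenerate $n$-simplex $e$ of $\operatorname{sd}^2\Delta^n$ whose first vertex is the one-element chain $\{[n]\}$. All its vertices are chains containing $[n]$. So $e$ is disjoint from $\operatorname{sd}^2\partial\Delta^n$, and $\sigma\ell|_e$ is the constant simplex $y_0$ at the last vertex of $\sigma$.

Let $y\in X_n\setminus\{y_0\}$. Since $K$ is a connected Kan complex, $y_0$ and $y$ are freely homotopic. Homotopy extension gives a map
$$h\colon\operatorname{sd}^2\Delta^n\times\Delta^1\to K$$
that is constant on $\operatorname{sd}^2\partial\Delta^n$, with $h_0=\sigma\ell$ and $h_1|_e=y$.

For all large $m$, the map $h$ lands in $\operatorname{Ex}^mX$. Compose it with the natural map $\operatorname{sd}^2(\Delta^n\times\Delta^1)\to\operatorname{sd}^2\Delta^n\times\Delta^1$ and transpose. This shows that $h_1$ defines a simplex $\sigma_{y,m}\sim\sigma$ of $\operatorname{Ex}^{m+2}X$. This simplex is not in $\operatorname{Ex}^mX$, because $h_1|_e\ne y_0$. For fixed $m$ it determines $y$.

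The simplices $\sigma_{y,m}$ with $m$ even are therefore all distinct, and there are $\kappa_n$ of them. ∎

**Lemma 7.** Under the hypotheses of Theorem C(1), every class of $n$-simplices in $K=R_HX$ has size $\kappa_n$.

*Proof.* Only horns of dimension at most $n+1$ create $n$-simplices, and each such horn is determined by finitely many simplices of dimension at most $n$. If $|X_n|=1$, all these horns are constant at every stage. This gives the upper bound.

Assume $|X_n|>1$, and choose $\Lambda^{n+1}_k\in H$. Call an $n$-simplex *fresh* if it was created as the missing face of a horn of this shape. A fresh simplex is nondegenerate, lies outside $X$, and determines its attaching horn. We first observe:

> $(\dagger)$ Let $\omega\in K_{n+1}$ and $i\ne k$, and let $y\sim d_i\omega$ be nonconstant. Then infinitely many fresh simplices $z\sim d_k\omega$ have $y$ as a face of their attaching horn.

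Indeed, by homotopy extension we may replace $d_i\omega$ by $y$ without changing the other faces. The resulting horn is nonconstant, so it receives a filler at every sufficiently late stage. In a Kan complex, any two fillers of a horn have equivalent missing faces. This proves $(\dagger)$.

Fix $\sigma\in K_n$ and a nonconstant $y\in X_n$. There is a simplex $\Delta^{2n+1}\to K$ that restricts to $y$ on $\{k,\dots,k+n\}$ and to $\sigma$ on the complementary vertices. This is because $K$ is a connected Kan complex, and these two faces together with an edge joining them form a contractible subcomplex of $\Delta^{2n+1}$.

The vertices of $\sigma$ form a left block of length $k$ and a right block of length $n+1-k$. Slide the left block one step to the right $k$ times. Then slide the right block one step to the left $n+1-k$ times. We arrive at the vertices of $y$. At each step the entering vertex lies between the two blocks. So the old simplex is the $k$-th face of an $(n+1)$-simplex, and the new simplex is another face of it.

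Apply $(\dagger)$ along these $n+1$ steps in reverse, starting from $y$. This produces infinitely many fresh simplices equivalent to $\sigma$. Each of them arises from at most $(n+1)^{n+1}$ simplices $y$, as one sees by following the attaching horns backwards.

Finally, $X$ has a nonconstant $n$-simplex, and it has $|X_n|$ of them if $X_n$ is infinite. This is clear if $X$ has one vertex. Otherwise every vertex belongs to a nonconstant $n$-simplex, by connectedness. So the class of $\sigma$ has size at least $\kappa_n$. ∎

**Proof of Theorem C.** Part (1) follows from Lemmas 5–7, since neither construction adds vertices.

For (2), we use the following observation.

> $(\ddagger)$ If $A\to B$ is $H$-cellular and $B$ has an $(n-1)$-simplex that is critical relative to $A$, then $H$ contains a horn of dimension $n$.

Indeed, an attached filler has a face outside $A$, so a critical simplex must be created as a missing face.

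Suppose that every simplicial set with fillers for $H$ is Kan. Then $R_HX$ is always Kan. For $n\ge2$, the horn $\Lambda^n_0\subseteq R_H\Lambda^n_0$ has a filler, and its missing face is critical. By $(\ddagger)$, $H$ contains a horn of dimension $n$. Now (1) shows that $X\to\operatorname{Ex}^\infty X$ is $H$-cellular.

Conversely, suppose $X$ has fillers for $H$ and $X\to\operatorname{Ex}^\infty X$ is $H$-cellular. Then $X$ is a retract of $\operatorname{Ex}^\infty X$, so it is Kan.

For (3), recall that inner anodyne maps induce isomorphisms on $\tau_1$, and that a quasi-category is Kan if and only if its fundamental category is a groupoid [J, Corollary 1.4]. This gives necessity. If $\tau_1X$ is a groupoid, the same facts show that $R_{H_{\rm in}}X$ is Kan, so (1) applies. Finally, every edge of $\operatorname{Ex}X$ lies in the image of some map $EL\to\operatorname{Ex}X$, so $\tau_1\operatorname{Ex}X$ is a groupoid. ∎

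**Proof of Corollary D.** If $f$ is a weak equivalence, then $\operatorname{Ex}^\infty f$ is a trivial cofibration between Kan complexes, and Theorem B applies. The converse follows from two-out-of-three. Composing with $X\to\operatorname{Ex}^\infty X$ and using Theorem A proves the assertion about $X\to\operatorname{Ex}^\infty Y$.

It remains to embed $\operatorname{Ex}^\infty X$ in $\operatorname{Sing}|X|$ under $X$. Theorems A and B then apply to the two maps
$$X\to\operatorname{Ex}^\infty X\to\operatorname{Sing}|Y|.$$
We may assume that $X$ is connected. By Lemmas 5 and 6, it suffices to show that every class of singular $n$-simplices has size at least $\kappa_n$.

Suppose $\kappa_n\neq0$. Then $|X|$ has at least $\kappa_n$ points that are not vertices. For each such point $p$, homotopy extension shows that every class has a member that is constant with value $p$ near the barycentre. These members are distinct for distinct $p$. None of them comes from $X$, because a simplex of $X$ whose realization is constant on an open set is constant at a vertex. ∎

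## 7. Sharpness

**Proposition 8.**

1. If $X\to\operatorname{Ex}X$ is $H$-cellular for every $X$, then $H$ contains a horn of each dimension $n\ge2$, including an outer horn of dimension $2$.
2. There is a finite contractible ordered simplicial complex $Y$ such that the anodyne map $Y\to E(Y_0)$, whose target is Kan, is not strong anodyne.
3. For each $m\ge0$ there is a finite contractible ordered simplicial complex $Y$, with a vertex $f\colon\Delta^0\to Y$, such that $\operatorname{Ex}^mf$ is not strong anodyne.

*Proof.* (1) For $n\ge 2$, define $F_{n-1}\to[n]$ by sending each proper subset to its maximum and the whole set to $n$. This is an $(n-1)$-simplex of $\operatorname{Ex}\Delta^n$ whose proper faces lie in $\Delta^n$. It does not itself lie in $\Delta^n$, because $\{n-1\}$ and $[n-1]$ have different images. Now apply $(\ddagger)$.

Also, $\operatorname{Ex}\Delta^1$ has no new vertices, but it has an edge from $1$ to $0$. New edges are therefore created only by horns of dimension $2$, and $\Lambda^2_1$ alone cannot create this one.

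(2) and (3). We use Novikov's theorem that contractibility of finite simplicial complexes is undecidable [VKF, §10; T, Appendix].

Let $B$ be finite in each degree. Say that $A\subseteq B$ *passes the test* if some subcomplex of $B$ containing $\operatorname{sk}_2B$ is obtained from $A$ by attaching finitely many horns of dimension at most $3$. The test has three properties.

- It is decidable from the $3$-skeleta.
- An inclusion that passes induces isomorphisms on $\pi_0$ and $\pi_1$.
- Every strong anodyne extension passes. Indeed, in a presentation, the attachments of dimension at most $3$ create all of $\operatorname{sk}_2B$ and do not depend on the other attachments.

Suppose (2) were false, or (3) were false for some $m$. Then a finite complex $Y$ would be contractible if and only if it is acyclic and the corresponding inclusion, $Y\to E(Y_0)$ or $\Delta^0\to\operatorname{Ex}^mY$, passes the test. This would decide contractibility, a contradiction. ∎

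Part (2) shows that $A$ must be assumed Kan in Theorem B(1). Part (3) with $m=0$ shows the same for $B$.
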